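\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\newcommand{\dbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Bergman spaces of unimodular $G$-manifolds]{Bergman spaces of unimodular $G$-manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a unimodular Lie group $G$ acts freely, properly and cocompactly by biholomorphisms on a complex manifold $M$ with strongly pseudoconvex boundary. Della Sala and Perez proved that the Bergman space of $M$ has infinite $G$-dimension if some orbit in the boundary is complex tangential. We give a short proof, starting from H\"ormander's $L^2$ estimate in Euclidean space. It needs no hypothesis on the orbits, and it shows that $G$ acts faithfully on the Bergman space.
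\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

\subsection{Setting and result}
Let $M$ be an open subset of an $(n+1)$-dimensional complex manifold $\widetilde M$. We suppose throughout that its boundary $bM$ is nonempty, smooth and strongly pseudoconvex. A Lie group $G$ acts on $\widetilde M$ by biholomorphisms preserving $M$, and the action on $\bar M=M\cup bM$ is free, proper and cocompact.

Fix an invariant measure $\mu$ and an invariant Hermitian metric, both smooth and positive on $\bar M$. We write $\|\cdot\|$ for the $L^2$ norm of a function or form on $M$, and $\|\cdot\|_A$ for its $L^2$ norm over $A\cap M$. Pull-back by $g^{-1}\in G$ is a unitary operator $\cR_g$ on functions and on forms. It preserves the \emph{Bergman space} $L^2\mathcal O(M)$ of square-integrable holomorphic functions, whose size is measured by the $G$-dimension recalled in Sect.~\ref{gdim}.

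\begin{theorem}\label{main}
If $G$ is unimodular, then $\dim_G L^2\mathcal O(M)=\infty$.
\end{theorem}

\begin{rem}
The main theorem of Della Sala and Perez \cite[Thm.~1.1]{DSP2} is this statement under an additional \emph{tangency condition}: $T_p(G\cdot p)\subset T^c_p(bM)$ for some $p\in bM$, where $T^c_p(bM)$ is the complex tangent space. Unimodularity cannot be omitted. Gromov, Henkin and Shubin \cite{GHS} give a nonunimodular example with $L^2\mathcal O(M)=\{0\}$.
\end{rem}

The representations obtained in \cite{DSP1,DSP2} are shown there to have compact kernel. Our proof gives more.

\begin{corollary}\label{faithful}
If $G$ is unimodular, its representation in $L^2\mathcal O(M)$ is faithful.
\end{corollary}

\subsection{The $G$-dimension}\label{gdim}
From now on $G$ is unimodular, so its Haar measure is invariant under left translations, right translations and inversion. The measure of $W\subset G$ is written $|W|$. Patching together finitely many local sections of $\bar M\to\bar M/G$ gives a relatively compact Borel set $Y\subset\bar M$ that meets each orbit once. The map $(t,y)\mapsto t\cdot y$ identifies $\bar M$ with $G\times Y$, and $\mu$ with a product measure $dt\,dy$.

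Let $P$ be the orthogonal projection onto a closed invariant subspace $L$ of $L^2(M)=L^2(G)\otimes L^2(Y)$. An orthonormal basis of $L^2(Y)$ turns $P$ into a matrix of operators on $L^2(G)$. These commute with left translations, so their Schwartz kernels have the form $\kappa_{ij}(t^{-1}s)$. The $G$-dimension of $L$ is
\begin{equation}\label{dim}
\dim_G L={\rm Tr}_G(P)={\rm Tr}_G(P^*P)=\sum_{i,j}\|\kappa_{ij}\|^2_{L^2(G)},
\end{equation}
where a term is infinite if $\kappa_{ij}\notin L^2(G)$; see \cite[\S2]{P1}.

\subsection{Earlier work on the Levi problem for $G$-bundles}
For discrete groups, Thm.~\ref{main} is due to Gromov, Henkin and Shubin \cite{GHS}. The result of \cite{DSP2} for Lie groups is reached in three stages. First, Perez \cite{P1} used Kohn's boundary regularity theory to prove that the $\dbar$-Neumann Laplacian is $G$-Fredholm. Second, he deduced in \cite{P2} that $\dim_GL^2\mathcal O(M)=\infty$ for \emph{amenable} actions. Roughly, these are the actions for which convolution over $G$ never removes the singularity of a suitable negative power of a Levi polynomial. Third, amenability is derived in \cite{DSP2} from the tangency condition, by studying the second-order jet of an orbit and estimating singular integrals over nearby orbits.

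The proof below depends on none of these three theorems. It also answers the question, raised in \cite[\S1]{P2}, of whether amenability is needed for the conclusion: it is not. We know of no earlier proof of Thm.~\ref{main} in this generality.

\subsection{The compact case as a model}
Let $\dbar:L^2(M)\to L^2(M,\Lambda^{0,1})$ have its maximal domain, consisting of those $u$ whose distributional derivative $\dbar u$ is square-integrable. This operator is closed and densely defined, and its kernel is $L^2\mathcal O(M)$. Let $\dbar^*$ be its Hilbert space adjoint and $B$ the orthogonal projection onto $L^2\mathcal O(M)$.

When $G$ is trivial, so that $\bar M$ is compact, there are finitely many $h_i\in L^2(M)$ for which
\[
\|u-Bu\|^2\le\|\dbar u\|^2+\sum_i|\langle u,h_i\rangle|^2\qquad(u\in\Dom\dbar).
\]
Test this on unit vectors $u_k$ that concentrate at a boundary point and satisfy $\dbar u_k\to0$. Then $u_k\to0$ weakly while $\|Bu_k\|\to1$, so $B$ has infinite rank.

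For general $G$ we prove the same inequality with its last term integrated over the translates of $u$ (Prop.~\ref{poincare}). The same test functions then finish the proof. No convolution of a singular function is ever formed, and so the position of the orbits plays no role.

\subsection{Sources of the method}
We use H\"ormander's estimate (Thm.~\ref{horm}), Rellich's lemma and standard Hilbert space theory. The individual devices are known. Local peak functions were used to study the Bergman kernel by H\"ormander \cite[\S3.5]{H1}, under a closed range assumption; see \cite{HM} for a local form of that assumption, for which Prop.~\ref{poincare} is our substitute. Lemma~\ref{solve} is standard, and its proof follows Catlin's idea of using bounded weights with large Hessian \cite{C}; see also \cite{HI}. Lemma~\ref{estimate} is a compactness estimate in the sense of Kohn and Nirenberg \cite{KN}. Lemma~\ref{HS} appears in \cite[\S2]{P2}, where it is adapted from Arnal and Ludwig \cite{AL}. Adding up local estimates by invariance, and comparing an operator with its adjoint through the polar decomposition, are familiar from \cite{GHS,P1} and from $L^2$-index theory \cite{A,CM}. Our contribution is to combine these devices into Prop.~\ref{poincare} and to apply it to peak functions. All the lemmas are proved below.

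\section{Local analysis of $\dbar$}

The group plays no part in this section. Recall that near each of its points, $bM$ has a strictly plurisubharmonic defining function, negative on $M$.

\subsection{Exponentials of the Levi polynomial}

\begin{lemma}\label{peak}
Let $p\in bM$. There are functions $u_k\in C^\infty(\bar M)$, supported in a fixed compact set, such that
\[
\|u_k\|=1,\qquad \|\dbar u_k\|\to0,\qquad \|u_k\|_{M\setminus V}\to0
\]
for every neighborhood $V$ of $p$. In particular, $u_k\to0$ weakly.
\end{lemma}

\begin{proof}
In coordinates centered at $p$, a strictly plurisubharmonic defining function has the expansion $2\operatorname{Re}\Lambda(z)+H(z)+O(|z|^3)$. Here the Levi polynomial $\Lambda$ is holomorphic with $\Lambda(0)=0$, and $H$ is a positive definite Hermitian form. Hence, for some $\gamma>0$, we have $\operatorname{Re}\Lambda\le-\gamma|z|^2$ on the part of $\bar M$ in a small ball about $0$. Take a smooth cutoff $\chi$ supported in this ball and equal to $1$ near $0$, and put
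\[
u_k=\chi e^{k\Lambda}/\|\chi e^{k\Lambda}\|.
\]
Since $\Lambda$ is continuous and vanishes at $0$, for each $\epsilon>0$ there is a $c_\epsilon>0$ with $\|\chi e^{k\Lambda}\|\ge c_\epsilon e^{-k\epsilon}$ for all $k$. Now let $r>0$ be small. On $\bar M\cap\{|z|\ge r\}$, both $\chi e^{k\Lambda}$ and $\dbar(\chi e^{k\Lambda})=e^{k\Lambda}\dbar\chi$ are uniformly $O(e^{-k\gamma r^2})$, and the latter vanishes for $|z|<r$. Choosing $\epsilon<\gamma r^2$ gives both limits.
\end{proof}

\subsection{A compactness estimate}
We call a $(0,1)$-form $v$ \emph{closed} if $\dbar v=0$ in the sense of distributions. The following is \cite[Lemma 4.4.1]{H2}, for bounded sets and weights.

\begin{theorem}[H\"ormander]\label{horm}
Let $\Omega\subset\mathbb C^{n+1}$ be a bounded pseudoconvex open set. Let $\psi\in C^2(\Omega)$ be real and bounded, with complex Hessian at least $a$ times the identity, where $a>0$ is a continuous function. For each closed $v\in L^2(\Omega,\Lambda^{0,1})$ with $a^{-1/2}v\in L^2$, the equation $\dbar s=v$ has a solution satisfying
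\[
\int_\Omega|s|^2e^{-\psi}\le2\int_\Omega a^{-1}|v|^2e^{-\psi}.
\]
\end{theorem}

\begin{lemma}\label{solve}
Each point of $\bar M$ has an open neighborhood $V\Subset\widetilde M$ with the following property. For $\Omega=V\cap M$, there is a compact linear operator $S$ from the closed forms in $L^2(\Omega,\Lambda^{0,1})$ to $L^2(\Omega)$ such that $\dbar Sv=v$.
\end{lemma}

\begin{proof}
Take a small coordinate ball $V$, rescaled to be $\{\rho_1<0\}$ with $\rho_1=|z|^2-1$. Then $\Omega=\{\rho_1<0,\ \rho_2<0\}$, where $\rho_2$ is a local defining function whose complex Hessian is at least the identity on $\bar V$. (At an interior point, take $\rho_2=\rho_1$.) Thus $\Omega$ is pseudoconvex. In this proof we use Euclidean norms on $\Omega$, which are equivalent to the given ones.

Let $Sv$ be the solution of $\dbar s=v$ of least norm; it depends linearly on $v$. Thm.~\ref{horm} applies with
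\[
\psi=-|\rho_1|^{1/2}-|\rho_2|^{1/2},\qquad a=\tfrac12\big(|\rho_1|^{-1/2}+|\rho_2|^{-1/2}\big)\ge\tfrac12,
\]
and shows that $Sv$ exists and $\|Sv\|\le C\|a^{-1/2}v\|$.

Suppose that $v_k\to0$ weakly, with $v_k$ closed and $\|v_k\|\le1$. Then $s_k=Sv_k\to0$ weakly, and we must show that $\|s_k\|\to0$. For any $\eta\in C_c^\infty(\Omega)$, both $\eta s_k$ and $\dbar(\eta s_k)$ are bounded in $L^2$, so $\eta s_k$ is bounded in the Sobolev space $H^1$ by Plancherel's theorem. By Rellich's lemma, $s_k\to0$ in $L^2_{\rm loc}(\Omega)$. Now apply $S$ to $v_k=\dbar(\eta s_k)+\dbar((1-\eta)s_k)$. Using minimality for the first term and the weighted bound for the second, we find
\[
\|s_k\|\le\|\eta s_k\|+C\big\|a^{-1/2}\big((1-\eta)v_k-s_k\dbar\eta\big)\big\|.
\]
Hence $\limsup\|s_k\|\le C\sup_\Omega a^{-1/2}|1-\eta|$. Since $a\to\infty$ at $b\Omega$, a suitable $\eta$ makes this as small as we wish.
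\end{proof}

\begin{lemma}\label{estimate}
For each relatively compact Borel set $D\subset\bar M$ there is a compact set $K\subset\bar M$ with the following property. Given $\epsilon>0$, there are finitely many $w_i\in L^2(M,\Lambda^{0,1})$ such that
\begin{equation}\label{local}
\|v\|_D^2\le\epsilon\big(\|v\|_K^2+\|\dbar^*v\|_K^2\big)+\sum_i|\langle v,w_i\rangle|^2
\end{equation}
for all closed $v\in\Dom\dbar^*$.
\end{lemma}

\begin{proof}
Cover $\bar D$ by finitely many neighborhoods $V_j$ as in Lemma~\ref{solve}, with corresponding $\Omega_j$ and $S_j$, and let $K=\bigcup_j\bar\Omega_j$. Choose nonnegative $\phi_j\in C_c^\infty(V_j)$ with $\sum_j\phi_j\ge1$ on $D$. Put $s_j=S_j(v|_{\Omega_j})$. Extended by zero to $M$, the function $\phi_js_j$ lies in $\Dom\dbar$, and $\dbar(\phi_js_j)=\phi_jv+s_j\dbar\phi_j$. Therefore
\begin{align*}
\|v\|_D^2\le\sum_j\langle\phi_jv,v\rangle
&=\sum_j\big(\langle\phi_js_j,\dbar^*v\rangle-\langle s_j\dbar\phi_j,v\rangle\big)\\
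&\le\frac\epsilon2\big(\|v\|_K^2+\|\dbar^*v\|_K^2\big)+C_\epsilon\sum_j\|s_j\|_{\Omega_j}^2 .
\end{align*}
Since $S_j$ is compact, only finitely many of its singular values exceed a given $\delta>0$. So $\|s_j\|^2_{\Omega_j}$ is at most $\delta^2\|v\|_K^2$ plus finitely many terms $|\langle v,w\rangle|^2$, where the forms $w$ are multiples of singular vectors of $S_j$, extended by zero. Taking $\delta$ small gives \eqref{local}.
\end{proof}

\section{Two properties of the action}

By a \emph{box} we mean a set $D=W\cdot Y$ with $W\subset G$ compact and $|W|>0$. Boxes are relatively compact in $\bar M$. Because the action is proper, every compact subset of $\bar M$ lies in a box.

\begin{lemma}\label{average}
For a box $D=W\cdot Y$ and a square-integrable function or form $v$,
\[
\int_G\|\cR_gv\|_D^2\,dg=\int_G\|\cR_g^{-1}v\|_D^2\,dg=|W|\,\|v\|^2 .
\]
\end{lemma}

\begin{proof}
The two integrals agree because $dg$ is invariant under inversion. The second equals $\int_W\int_Y\int_G|v|^2(gt\cdot y)\,dg\,dy\,dt$, which is $|W|\,\|v\|^2$ by right invariance.
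\end{proof}

\begin{lemma}\label{HS}
Let $P$ be the orthogonal projection onto a closed invariant subspace $L\subset L^2(M)$ with $\dim_GL<\infty$. Let $\mathbf 1_D$ be multiplication by the indicator function of a box $D=W\cdot Y$. Then $P\mathbf 1_D$ is compact.
\end{lemma}

\begin{proof}
The matrix entries of $P\mathbf 1_D$ have kernels $\kappa_{ij}(t^{-1}s)\mathbf 1_W(t)$. By \eqref{dim}, the square of its Hilbert--Schmidt norm is
\[
\sum_{i,j}\int_W\int_G|\kappa_{ij}(t^{-1}s)|^2\,ds\,dt=|W|\dim_GL<\infty.\qedhere
\]
\end{proof}

\section{Unimodularity implies a large Bergman space}

\begin{prop}\label{poincare}
There are finitely many $h_i\in L^2(M)$ such that, for all $u\in\Dom\dbar$,
\begin{equation}\label{global}
\|u-Bu\|^2\le\|\dbar u\|^2+\sum_i\int_G|\langle\cR_gu,h_i\rangle|^2\,dg .
\end{equation}
\end{prop}

\begin{proof}
Fix a box $D=W\cdot Y$. The set $K$ of Lemma~\ref{estimate} lies in a box $W'\cdot Y$, and we take $\epsilon=|W|/(2|W'|)$. Let $v\in\Dom\dbar^*$ be closed. The operators $\cR_g$ preserve closedness and commute with $\dbar^*$, so we may apply \eqref{local} to $\cR_gv$ and integrate over $G$. By Lemma~\ref{average},
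\[
|W|\,\|v\|^2\le\frac{|W|}2\big(\|v\|^2+\|\dbar^*v\|^2\big)+\sum_i\int_G|\langle\cR_gv,w_i\rangle|^2\,dg .
\]
After multiplying each $w_i$ by $(2/|W|)^{1/2}$, this reads
\begin{equation}\label{forms}
\|v\|^2\le\|\dbar^*v\|^2+\sum_i\int_G|\langle\cR_gv,w_i\rangle|^2\,dg .
\end{equation}

To pass to functions, take the polar decomposition $\dbar=UA$. Here $A=(\dbar^*\dbar)^{1/2}$ has the same domain and kernel as $\dbar$, and $U$ is a partial isometry onto $\overline{{\rm im}\,\dbar}$ with $U^*U=1-B$. We have $\dbar^*=AU^*$. By uniqueness of the decomposition, $U$ commutes with every $\cR_g$.

Given $u\in\Dom\dbar$, put $v=Uu$. This form is closed, as it is a limit of exact forms. Since $U^*v=u-Bu\in\Dom A$, we have $v\in\Dom\dbar^*$ and $\dbar^*v=Au$. Thus
\[
\|v\|=\|u-Bu\|,\qquad\|\dbar^*v\|=\|\dbar u\|,\qquad\langle\cR_gv,w_i\rangle=\langle\cR_gu,U^*w_i\rangle,
\]
and \eqref{forms} becomes \eqref{global} with $h_i=U^*w_i$.
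\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Choose any $p\in bM$, the functions $u_k$ of Lemma~\ref{peak}, and a box $D$ containing their supports. For each $g$ and $i$, weak convergence gives $\langle\cR_gu_k,h_i\rangle\to0$. Moreover,
\[
|\langle\cR_gu_k,h_i\rangle|^2=|\langle u_k,\cR_g^{-1}h_i\rangle|^2\le\|\cR_g^{-1}h_i\|_D^2,
\]
and the right side is integrable over $G$ by Lemma~\ref{average}. By dominated convergence, \eqref{global} yields
\begin{equation}\label{close}
\|u_k-Bu_k\|\to0 .
\end{equation}
If $\dim_GL^2\mathcal O(M)$ were finite, $B\mathbf 1_D$ would be compact by Lemma~\ref{HS}. Then $Bu_k=B\mathbf 1_Du_k$ would tend to $0$ in norm. This contradicts \eqref{close}, because $\|u_k\|=1$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{faithful}]
Let $g\ne e$. Since the action is free, $p$ has a neighborhood $V$ disjoint from $g\cdot V$. Lemma~\ref{peak} then gives $\|\cR_gu_k-u_k\|\to\sqrt2$. By \eqref{close}, $\cR_gBu_k\ne Bu_k$ for large $k$.
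\end{proof}

\begin{rem}
The first integral in Lemma~\ref{average} is used to prove \eqref{global}, and the second to prove \eqref{close}. On a general Lie group, the first calls for a right Haar measure and the second for a left one. This is where the argument fails for the nonunimodular example of \cite{GHS}.
\end{rem}

\section{Tubes in complexifications}

\subsection{Gauged complexifications}
Let the unimodular group $G$ act freely, properly, cocompactly and real-analytically on a manifold $X$ of positive dimension. Heinzner, Huckleberry and Kutzschebauch \cite{HHK} extend the action to a complexification of $X$ carrying an invariant, strictly plurisubharmonic function $\varphi\ge0$ that vanishes on $X$. For small $\epsilon>0$, the tubes $M_\epsilon=\{\varphi<\epsilon\}$ satisfy our standing assumptions; see \cite[\S5]{DSP2}. Hence $L^2\mathcal O(M_\epsilon)$ is a faithful unitary representation of infinite $G$-dimension.

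For $\dim X>\dim G$, the statement about the dimension was obtained in \cite{DSP2} by locating a complex tangential orbit. For $X=G$, nontriviality of the Bergman space was treated in \cite{DSP1} by adding a complex dimension and restricting to slices. Thm.~\ref{main} covers both cases directly.

\subsection{Example}
Let $G=X=\mathbb R^{n+1}$ act by translations on the tube $M=\{x+iy\in\mathbb C^{n+1}:|y|<1\}$. At a boundary point $x+iy$, the complex tangent space is $\{\zeta:\sum_jy_j\zeta_j=0\}$. It does not contain the vector $\zeta=y$, which is tangent to the orbit. So the tangency condition fails at every point of $bM$, while Thm.~\ref{main} applies.

\end{document}
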